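# A noncommutative León–Perron inequality and sharp matrix concentration for Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Tropp's subadditivity of matrix cumulant generating functions to Markov chains with an absolute spectral gap $1-\lambda$. This gives matrix Bernstein and Hoeffding inequalities whose variance parameter is the norm of a sum rather than a sum of norms, with the optimal factor $(1+\lambda)/(1-\lambda)$. It solves a problem of Neeman, Shi and Ward. We also prove Gaussian universality of tracial moments under a spectral gap alone, answering a question of Van Werde and Sanders. The effective mixing time in that result is logarithmic in the matrix dimension, and we show that it cannot be made dimension-free.

## 1. The problems and previous results

Let $X_1,\dots,X_n$ be a Markov chain on a general state space. It need not be reversible or time-homogeneous. Throughout, we assume that for some $\lambda\in[0,1)$,
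$$
|\operatorname{Cov}(f(X_i),g(X_{i+1}))|\le\lambda\sqrt{\operatorname{Var}f(X_i)\,\operatorname{Var}g(X_{i+1})} \tag{1}
$$
for all $i$ and all real square-integrable $f,g$. For a stationary chain, (1) says that the absolute spectral gap is at least $1-\lambda$. Put
$$\gamma=1-\lambda,\qquad \alpha=\frac{1+\lambda}{1-\lambda}.$$
Let $F_i=F_i(X_i)$ be Hermitian $d\times d$ matrices, and write
$$S=\sum_iF_i,\qquad V=\sum_i\mathbb EF_i^2,\qquad v=\|V\|.$$
Here $\|\cdot\|$ is the operator norm, and $\preceq$ denotes the semidefinite order.

For independent centered summands, the matrix Bernstein inequality of Oliveira [Ol] and Tropp [T1] has variance parameter $v$. For scalar functions of Markov chains, Jiang, Sun and Fan [JSF] obtained the sharp parameter $\alpha v$. Their key step, following [LP, Mia, FJS], replaces the transition operator by the *León–Perron operator*
$$\widehat Pu=\lambda u+\gamma\,\mathbb Eu .$$

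**The variance problem.** Garg, Lee, Song and Srivastava [GLSS] proved the matrix expander Chernoff bound. For stationary chains and centered real summands with $\|F_i\|\le R$, Neeman, Shi and Ward [NSW] proved
$$
\mathbb P(\lambda_{\max}(S)\ge t)\le d^{\,2-\pi/4}\exp\left(-\frac{\pi^2t^2/32}{\alpha\sum_i\|\mathbb EF_i^2\|+8Rt/(\pi\gamma)}\right), \tag{2}
$$
together with a Hoeffding inequality in terms of scalar bounds on the summands. They pose the improvement of the variance parameter, as achieved in [Ol, T1], as an open problem [NSW, §1.1]. The sum of norms in (2) can exceed $v$ by a factor of $d$.

The other closely related results are as follows.

- A 2026 preprint of Song, as described by Kachaiev [Ka, §3], sharpens the Hoeffding inequality of [NSW] to the prefactor $d$ and the scalar exponent. That exponent is expressed through scalar bounds on the individual summands.
- Zanetti [Za] treats inhomogeneous chains, also with scalar variance parameters.
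- Rao [Ra] moves the sum inside the norm for summands of the special form $f_i(X_i)A_i$, with $f_i$ scalar.
- Peng, Xin and Zhang [PXZ] obtain the long-run variance for a single time-independent function, under uniform or geometric ergodicity.

**The universality problem.** Brailovskaya and van Handel [BvH] showed that independent matrix sums have nearly the same tracial moments as their Gaussian models. Van Werde and Sanders [VS] extended this to Markov chains, with an error depending on the $\psi$-mixing time $\Psi$. A spectral gap does not control $\Psi$: it has order $\log N$ on a bounded-degree expander with $N$ vertices, and it is infinite for a Gaussian autoregression. They ask for an extension under a spectral gap [VS, §1.2].

## 2. Results

**Definition.** Let $F=F(X)$ be a bounded random Hermitian matrix. A deterministic matrix $M\succ0$ is a *León–Perron bound* for $F$ if
$$
\mathbb E\langle u,M^{-1}\widehat Pu\rangle\le\mathbb E\langle u,e^{-F}u\rangle \tag{3}
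$$
for every square-integrable $\mathbb C^d$-valued $u=u(X)$.

This condition involves only $\lambda$ and the marginal law of $X$.

**Theorem 1 (noncommutative León–Perron inequality).** Let each $F_i$ be bounded, with León–Perron bound $M_i$. For every deterministic Hermitian $H$,
$$
\mathbb E\operatorname{tr}\exp(H+S)\le\operatorname{tr}\exp\Big(H+\sum_i\log M_i\Big).
$$

For $\lambda=0$ one can take $M_i=\mathbb Ee^{F_i}$, which gives Tropp's subadditivity lemma [T1]. For $d=1$ one can take $M_i=\|e^{F_i/2}\widehat Pe^{F_i/2}\|_{L^2\to L^2}$, which gives the comparison used in [JSF].

**Theorem 2 (Bernstein).** Suppose $\mathbb EF_i=0$, $F_i\preceq RI$ with $R>0$, and $0<v<\infty$. For $\theta>0$ with $\lambda e^{\theta R}<1$, and every Hermitian $H$,
$$
\mathbb E\operatorname{tr}e^{H+\theta S}\le\operatorname{tr}e^{H+g(\theta)V},\qquad
g(\theta)=\frac1{R^2}\left(e^{\theta R}-1-\theta R+\frac{\lambda(e^{\theta R}-1)^2}{1-\lambda e^{\theta R}}\right). \tag{4}
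$$
Consequently, for all $t>0$,
$$
\mathbb P(\lambda_{\max}(S)\ge t)\le\min\Big\{d,\frac{4\operatorname{tr}V}{v}\Big\}\exp\left(-\frac{t^2/2}{\alpha v+Rt/\gamma}\right), \tag{5}
$$
and $\mathbb E\lambda_{\max}(S)\le\sqrt{2\alpha v\log d}+(R/\gamma)\log d$.

For example, take an $m\times m$ matrix whose columns $\xi_i(X_i)$ are centered unit vectors with covariance $I/m$. Its Hermitian dilation has $v=1$ but $\sum_i\|\mathbb EF_i^2\|=m$. For fixed $\lambda$, (2) bounds its expected norm by $O(\sqrt{m\log m})$, whereas Theorem 2 gives $O(\log m)$.

The next result needs no boundedness. Define
$$
a=\frac{1+4\lambda+\lambda^2}{6(1-\lambda^2)},\qquad b=\frac{1+\lambda+\lambda^2}{3(1-\lambda^2)},\qquad\text{so that } a+b=\frac\alpha2 .
$$

**Theorem 3 (self-normalized bound and Hoeffding).** Suppose $\mathbb EF_i=0$ and $v<\infty$. For every real $\theta$ and Hermitian $H$,
$$
\mathbb E\operatorname{tr}\exp\Big(H+\theta S-a\theta^2\sum_iF_i^2-b\theta^2V\Big)\le\operatorname{tr}e^H. \tag{6}
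$$
In particular, if $F_i^2\preceq A_i^2$ for deterministic Hermitian $A_i$, then for all $t>0$,
$$
\mathbb P(\lambda_{\max}(S)\ge t)\le d\exp\left(-\frac{t^2}{2\alpha\|\sum_iA_i^2\|}\right). \tag{7}
$$

For the last theorem, let $\tau=d^{-1}\operatorname{tr}$ and $\|Y\|_{2p}=(\mathbb E\tau Y^{2p})^{1/2p}$. Put
$$
L=1+\frac{\log(2d)}{\log(1/\lambda)}\le1+\frac{\log(2d)}{\gamma},
$$
with $L=1$ when $\lambda=0$.

**Theorem 4 (universality).** Suppose $\mathbb EF_i=0$ and $\|F_i\|\le R$. Let $\Gamma$ be the centered Gaussian Hermitian matrix whose entries have the same covariances as those of $S$. For every Hermitian $H$ and integer $p\ge1$,
$$
\big|\,\|H+S\|_{2p}-\|H+\Gamma\|_{2p}\big|\le101\,(p^2L^2Rv)^{1/3}+176\,pLR. \tag{8}
$$

This is the estimate of [VS] with $\Psi$ replaced by $L$, which does not depend on the state space.

Theorem 4 transfers sharp Gaussian norm bounds to every chain satisfying (1). Let $Z_{\rm free}$ be the free model of $H+\Gamma$, obtained by replacing its independent Gaussian coefficients by free semicircular ones. Put $\tilde\sigma=(\|\mathbb ES^2\|\,\|\operatorname{Cov}S\|)^{1/4}$, where $\operatorname{Cov}S$ is the covariance matrix of the entries. By [BBvH, Theorem 2.7],
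$$\|H+\Gamma\|_{2p}\le\|Z_{\rm free}\|+Cp^{3/4}\tilde\sigma .$$
Let $\ell=\log(2d)$ and $0<\varepsilon\le1$. Taking $p=\lceil\ell/\varepsilon\rceil$ in $\mathbb E\|H+S\|\le d^{1/2p}\|H+S\|_{2p}$ gives
$$
\mathbb E\|H+S\|\le(1+\varepsilon)\|Z_{\rm free}\|+C_\varepsilon\big(\tilde\sigma\ell^{3/4}+(\ell^2L^2Rv)^{1/3}+\ell LR\big).
$$

Section 6 shows that the factor $\alpha$, the power of $d$ and the order of $R/\gamma$ in (5) are optimal. It also shows that $L$ in (8) cannot be replaced by a function of $\lambda$ alone. We do not determine whether its logarithmic growth is optimal.

**Method.** The proofs in [GLSS, NSW] apply a multivariate Golden–Thompson inequality to the whole path and bound each step by a scalar. We instead use relative entropy to reduce the path to consecutive pairs. On each pair we apply the León–Perron comparison with matrix-valued bounds $M_i$. The entropy formulation follows the spirit of Tropp's proof of Lieb's theorem [T2]; see also [Er] for entropy methods under other forms of dependence.

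## 3. Proof of Theorem 1

We use four known facts. The first three can be found in [Ca].

**(F1)** If $A\preceq B$, then $\operatorname{tr}e^A\le\operatorname{tr}e^B$.

**(F2)** The relative entropy $D(A\|B)=\operatorname{tr}A(\log A-\log B)$ is jointly convex on pairs of positive definite matrices.

**(F3)** Klein's inequality: $D(A\|B)\ge\operatorname{tr}(A-B)$.

Let $U\succ0$ and Hermitian $K$ be bounded random matrices with $\mathbb E\operatorname{tr}U=1$. Applying (F3) to $U$ and $e^K/\mathbb E\operatorname{tr}e^K$ gives
$$
\mathbb E\operatorname{tr}U(K-\log U)\le\log\mathbb E\operatorname{tr}e^K. \tag{9}
$$

**(F4)** There is a probability density $\beta$ on $\mathbb R$ such that for all Hermitian $K_1,\dots,K_m$,
$$
\operatorname{tr}\exp\Big(\frac12\sum_jK_j\Big)\le\int\big\|e^{zK_1}\cdots e^{zK_m}\big\|_{\rm HS}^2\,\beta(t)\,dt,\qquad z=\frac{1+\mathrm it}4 .
$$
This is the Hilbert–Schmidt case of the multivariate Golden–Thompson inequality of Sutter, Berta and Tomamichel [SBT, Corollary 3.3], followed by Jensen's inequality.

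We also need a standard case of the monotonicity of the operator geometric mean (see [Si, Chapter 8]).

**Lemma 5.** Let $0\preceq A\preceq A'$ and $0\preceq B\preceq B'$ be bounded operators on a Hilbert space. Suppose $AB=BA$, $A'B'=B'A'$, and $A',B'$ are invertible. Then $(AB)^{1/2}\preceq(A'B')^{1/2}$.

*Proof.* Let $T=(A'B')^{-1/4}(AB)^{1/2}(A'B')^{-1/4}\succeq0$. Conjugating $T$ by $A'^{-1/4}B'^{1/4}$ gives $(A'^{-1/2}A^{1/2})(B^{1/2}B'^{-1/2})$, a product of two contractions. So $T$ has spectral radius at most one, and $T\preceq I$. ∎

### 3.1 The inequality for a pair

Put $G_i=F_i-\log M_i$.

**Lemma 6.** Let $\rho=\rho(X_i)$ and $\rho'=\rho'(X_{i+1})$ be positive definite, with bounded logarithms and $\mathbb E\operatorname{tr}\rho=\mathbb E\operatorname{tr}\rho'=1$. Then
$$
\mathbb E\operatorname{tr}\exp\Big(\tfrac12\big(\log\rho+G_i+G_{i+1}+\log\rho'\big)\Big)\le1 .
$$

*Proof.* Write $F=F_i$, $F'=F_{i+1}$, $N=M_i^{-1}$ and $N'=M_{i+1}^{-1}$. Apply (F4) to the six matrices
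$$\log\rho,\quad F,\quad\log N,\quad\log N',\quad F',\quad\log\rho',$$
in this order. The squared norm in (F4) equals $\operatorname{tr}(kk')$, where
$$
k=N^{\bar z}e^{\bar zF}\rho^{1/2}e^{zF}N^z,\qquad k'=N'^{\,z}e^{zF'}\rho'^{\,1/2}e^{\bar zF'}N'^{\,\bar z}.
$$
These are Hermitian functions of $X_i$ and $X_{i+1}$ respectively. It suffices to show that $\mathbb E\operatorname{tr}(kk')\le1$ for each $t$.

Give matrix-valued functions the inner product $\langle h_1,h_2\rangle=\mathbb E\operatorname{tr}h_1^*h_2$, and set
$$q(h)=\langle h,\widehat Ph\rangle=\|\mathbb Eh\|_{\rm HS}^2+\lambda\,\mathbb E\|h-\mathbb Eh\|_{\rm HS}^2 .$$
Applying (1) to each real coordinate, and then Cauchy–Schwarz, gives the León–Perron comparison
$$
\begin{aligned}
\mathbb E\operatorname{tr}(kk')&\le\|\mathbb Ek\|_{\rm HS}\|\mathbb Ek'\|_{\rm HS}+\lambda\big(\mathbb E\|k-\mathbb Ek\|_{\rm HS}^2\;\mathbb E\|k'-\mathbb Ek'\|_{\rm HS}^2\big)^{1/2}\\
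&\le\sqrt{q(k)q(k')} .
\end{aligned}
$$

On the Hilbert space of square-integrable matrix functions of $X_i$, consider the positive operators
$$
Ah=N\widehat Ph,\qquad Bh=(\widehat Ph)N,\qquad A'h=e^{-F}h,\qquad B'h=he^{-F}.
$$
Condition (3), applied to the columns of $h$, gives $A\preceq A'$. Applied to the columns of $h^*$, it gives $B\preceq B'$. Since $N$ is deterministic, left and right multiplication by $N$ commute with $\widehat P$. Lemma 5 therefore gives
$$
\langle h,N^{1/2}(\widehat Ph)N^{1/2}\rangle\le\langle h,e^{-F/2}he^{-F/2}\rangle=\mathbb E\|e^{-F/4}he^{-F/4}\|_{\rm HS}^2 .
$$
Take $h=e^{\bar zF}\rho^{1/2}e^{zF}$. Since $z+\bar z=1/2$, the left side is $q(k)$. The right side is
$$\mathbb E\|e^{-\mathrm itF/4}\rho^{1/2}e^{\mathrm itF/4}\|_{\rm HS}^2=\mathbb E\operatorname{tr}\rho=1.$$
Hence $q(k)\le1$. The same argument with $-t$ in place of $t$ gives $q(k')\le1$. ∎

### 3.2 From pairs to the path

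Add constant states $X_0$ and $X_{n+1}$, with $F_0=F_{n+1}=0$ and $M_0=M_{n+1}=I$. Conditions (1) and (3) remain true. Put
$$
H'=H+\sum_i\log M_i,\qquad Z=\mathbb E\operatorname{tr}e^{H+S},\qquad W=Z^{-1}\exp\Big(H'+\sum_iG_i\Big).
$$
For $J\subseteq\{0,\dots,n+1\}$ define
$$
W_J=\mathbb E[W\mid X_j,\ j\in J],\qquad\Phi(J)=\mathbb E\operatorname{tr}W_J\log W_J,
$$
and let $g_i=\mathbb E\operatorname{tr}WG_i$. Every $W_J$ has $\mathbb E\operatorname{tr}W_J=1$ and spectrum in a fixed compact subset of $(0,\infty)$. For $J\subseteq J'$, the tower property gives
$$\Phi(J')-\Phi(J)=\mathbb ED(W_{J'}\|W_J).$$

Write $[i]=\{0,\dots,i\}$. By the Markov property,
$$
\mathbb E[W_{[i]}\mid X_i,X_{i+1}]=\mathbb E[W_{[i]}\mid X_i]=W_{\{i\}} .
$$
Also $\mathbb E[W_{[i+1]}\mid X_i,X_{i+1}]=W_{\{i,i+1\}}$. So (F2) and the conditional Jensen inequality give
$$
\Phi([i+1])-\Phi([i])\ge\Phi(\{i,i+1\})-\Phi(\{i\}). \tag{10}
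$$

Next apply (9) with
$$U=W_{\{i,i+1\}},\qquad K=\tfrac12\big(\log W_{\{i\}}+G_i+G_{i+1}+\log W_{\{i+1\}}\big).$$
Lemma 6 says that $\mathbb E\operatorname{tr}e^K\le1$, so
$$
\Phi(\{i,i+1\})\ge\tfrac12\big(\Phi(\{i\})+\Phi(\{i+1\})+g_i+g_{i+1}\big). \tag{11}
$$

Insert (11) into (10) and sum over $0\le i\le n$. The single-site terms telescope. Since $\Phi(\{0\})=\Phi(\{n+1\})=\Phi(\emptyset)$ and $g_0=g_{n+1}=0$, we obtain
$$
\Phi([n+1])-\Phi(\emptyset)\ge\sum_ig_i .
$$
On the other hand, the definition of $W$ gives
$$\Phi([n+1])=\operatorname{tr}(W_\emptyset H')+\sum_ig_i-\log Z.$$
Therefore
$$\log Z\le\operatorname{tr}W_\emptyset(H'-\log W_\emptyset)\le\log\operatorname{tr}e^{H'},$$
where the last step is (9) for deterministic matrices. This proves Theorem 1. ∎

## 4. Proofs of Theorems 2 and 3

### 4.1 An explicit León–Perron bound

For $\lambda e^x<1$ define
$$
\varphi(x)=\lambda+\frac{\gamma^2}{e^{-x}-\lambda}=1+\frac{\gamma(e^x-1)}{1-\lambda e^x}=e^x+\frac{\lambda(e^x-1)^2}{1-\lambda e^x}. \tag{12}
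$$
This function is increasing and tends to $\lambda$ as $x\to-\infty$. The next proof uses a matrix form of the resolvent criterion of [Mia, Ka].

**Proposition 7.** Let $Y_i=Y_i(X_i)$ be Hermitian with $Y_i\preceq rI$, where $\lambda e^r<1$. Suppose $\mathbb E\varphi(Y_i)\preceq I+\Delta_i$ for deterministic $\Delta_i\succeq0$. Then
$$
\mathbb E\operatorname{tr}\exp\Big(H+\sum_iY_i\Big)\le\operatorname{tr}\exp\Big(H+\sum_i\Delta_i\Big).
$$

*Proof.* First suppose the $Y_i$ are bounded, and drop the index. We show that $M=I+\Delta$ is a León–Perron bound for $Y$.

Put $T=e^{-Y}-\lambda I\succ0$ and $K=(M-\lambda I)/\gamma\succ0$. By (12), $\mathbb ET^{-1}\preceq K/\gamma$. Given $u$, let $m=\mathbb Eu$ and $w=\gamma K^{-1}m$. Taking expectations in
$$\langle u,Tu\rangle\ge2\operatorname{Re}\langle w,u\rangle-\langle w,T^{-1}w\rangle$$
gives $\mathbb E\langle u,Tu\rangle\ge\gamma\langle m,K^{-1}m\rangle$. Hence
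$$
\mathbb E\langle u,e^{-Y}u\rangle\ge\lambda\,\mathbb E|u-m|^2+\langle m,(\lambda I+\gamma K^{-1})m\rangle .
$$
We have $I\succeq M^{-1}$. Scalar convexity of $1/x$ also gives $\lambda I+\gamma K^{-1}\succeq(\lambda I+\gamma K)^{-1}=M^{-1}$. So the right side is at least
$$\lambda\,\mathbb E\langle u-m,M^{-1}(u-m)\rangle+\langle m,M^{-1}m\rangle=\mathbb E\langle u,M^{-1}\widehat Pu\rangle .$$
This is (3). Theorem 1, (F1) and $\log(I+\Delta)\preceq\Delta$ finish the bounded case.

In general, define $Y_i^{(j)}=\max(Y_i,-j)\succeq Y_i$ by functional calculus. Then $\varphi(Y_i^{(j)})\preceq\varphi(Y_i)+\varepsilon_jI$, where $\varepsilon_j=\varphi(-j)-\lambda\to0$. Apply the bounded case with $\Delta_i+\varepsilon_jI$, use (F1), and let $j\to\infty$. ∎

### 4.2 Proof of Theorem 2

By (12),
$$
\frac{\varphi(x)-1-x}{x^2}=\frac{e^x-1-x}{x^2}+\frac{\lambda}{1-\lambda e^x}\Big(\frac{e^x-1}{x}\Big)^2,
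$$
and this is increasing in $x$. So $\varphi(\theta x)\le1+\theta x+g(\theta)x^2$ for $x\le R$. Hence $\mathbb E\varphi(\theta F_i)\preceq I+g(\theta)\mathbb EF_i^2$, and Proposition 7 gives (4).

To bound $g$, let $\xi$ have the geometric law $\mathbb P(\xi=j)=\gamma\lambda^{j-1}$, $j\ge1$. Then $\varphi(x)=\lambda+\gamma\mathbb Ee^{x\xi}$, $\gamma\mathbb E\xi=1$ and $\gamma\mathbb E\xi^2=\alpha$. Moreover,
$$
\mathbb E\xi^{k+1}=\sum_{j\ge1}\big(j^{k+1}-(j-1)^{k+1}\big)\lambda^{j-1}\le\frac{k+1}{\gamma}\,\mathbb E\xi^k .
$$
So $\gamma\mathbb E\xi^k/k!\le\frac\alpha2\gamma^{2-k}$ for $k\ge2$. Summing the power series gives
$$
g(\theta)\le\frac{\alpha\theta^2}{2(1-\theta R/\gamma)},\qquad0<\theta<\gamma/R. \tag{13}
$$
Such $\theta$ are admissible in (4), because $\lambda e^{1-\lambda}\le1$.

Take $\theta=t/(\alpha v+Rt/\gamma)$, so that $g(\theta)v\le\theta t/2$. Markov's inequality and (4) give $\mathbb P(\lambda_{\max}(S)\ge t)\le de^{-\theta t/2}$.

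For the other prefactor in (5) we follow [Min] and [T3, Chapter 7]. Let $h(x)=e^x-1-x\ge0$. Since $\mathbb ES=0$, (4) and convexity give
$$
h(\theta t)\,\mathbb P(\lambda_{\max}(S)\ge t)\le\mathbb E\operatorname{tr}h(\theta S)\le\operatorname{tr}(e^{g(\theta)V}-I)\le\frac{\operatorname{tr}V}{v}e^{\theta t/2}.
$$
If $\theta t\ge1$, then $h(\theta t)\ge e^{\theta t}/4$, and (5) follows. If $\theta t<1$, then $4(\operatorname{tr}V/v)e^{-\theta t/2}>1$, and there is nothing to prove.

Finally, Jensen's inequality, (4) and (13) give
$$\mathbb E\lambda_{\max}(S)\le\frac{\log d}\theta+\frac{\alpha v}{2(1/\theta-R/\gamma)}.$$
Taking the infimum over $\theta$ gives the expectation bound. ∎

### 4.3 Proof of Theorem 3

We need a scalar inequality. For $\lambda=0$ it reads $e^{x-x^2/6}\le1+x+x^2/3$, which is due to Delyon [De] and was used for matrix martingales in [HRMS].

**Lemma 8.** For all real $x$, we have $\lambda e^{x-ax^2}<1$ and $\varphi(x-ax^2)\le1+x+bx^2$.

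*Proof.* Put $r=\lambda/(1+\lambda)^2$ and
$$B=\gamma b=\tfrac13(1+\lambda)(1-r)\ge\tfrac13,\qquad c=2\gamma a=\tfrac13(1+\lambda)(1+2r).$$
These satisfy
$$
2B+c=1+\lambda,\qquad(1+\lambda)B+\lambda=(1+\lambda)c,\qquad2c+B=(1+\lambda)(1+r).
$$
Write $x=\gamma w$ and $s=w+Bw^2\ge-3/4$. Define
$$
f(w)=\log\frac{1+s}{1+\lambda s}-\gamma\Big(w-\frac{cw^2}2\Big).
$$
Using the first two identities,
$$
f'(w)=\gamma\,\frac{1+2Bw-(1-cw)(1+s)(1+\lambda s)}{(1+s)(1+\lambda s)}=\frac{\gamma w^3Q(w)}{(1+s)(1+\lambda s)},
$$
where
$$Q(w)=(1+\lambda)c^2-2\lambda B+\lambda B(2c-B)w+\lambda cB^2w^2 .$$
If $\lambda=0$, then $Q=c^2>0$. Otherwise $Q$ has positive leading coefficient and discriminant
$$
\lambda B^2\big[\lambda(2c+B)^2-4(1+\lambda)c^3\big]=\lambda B^2(1+\lambda)^4\Big[r(1+r)^2-\tfrac4{27}(1+2r)^3\Big].
$$
This is nonpositive, by the AM–GM inequality for $2r,\,1+r,\,1+r$. So $Q\ge0$, and hence $f\ge f(0)=0$. That is,
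$$e^{x-ax^2}\le\frac{1+s}{1+\lambda s}.$$
Since $\lambda(1+s)<1+\lambda s$, the first claim follows. For the second, $\varphi$ is increasing, and (12) gives $\varphi\big(\log\frac{1+s}{1+\lambda s}\big)=1+\gamma s=1+x+bx^2$. ∎

Now let $Y_i=\theta F_i-a\theta^2F_i^2\preceq(4a)^{-1}I$. Lemma 8 at $x=1/(2a)$ shows that $\lambda e^{1/(4a)}<1$. The lemma also gives $\mathbb E\varphi(Y_i)\preceq I+b\theta^2\mathbb EF_i^2$. Proposition 7, with $H-b\theta^2V$ in place of $H$, proves (6).

If $F_i^2\preceq A_i^2$ and $\sigma^2=\|\sum_iA_i^2\|$, then $a\sum_iF_i^2+bV\preceq\frac12\alpha\sigma^2I$. By (6) and (F1), $\mathbb E\operatorname{tr}e^{\theta S}\le de^{\alpha\sigma^2\theta^2/2}$. Markov's inequality with $\theta=t/(\alpha\sigma^2)$ gives (7). ∎

## 5. Proof of Theorem 4

We use Gaussian interpolation as in [BvH] and Boolean cumulants as in [VS]. The new step is Lemma 10, which replaces their change of measure. We bound each term twice: once without decay or dimension factors, and once with $L^2$ decay at the cost of a factor $d^{2k}$. The decay depends on the total time span, so combining the bounds costs only a factor $L$ per time index.

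### 5.1 Cumulants

Let $f_j=f_j(X_{i_j})$, $1\le j\le k$, be bounded complex random variables. Order the labels $j$ by $i_j$, breaking ties by $j$, and call this order $\prec$. For $s\le t$ and $f=f(X_t)$, put $Q_sf=\mathbb E[f\mid X_s]-\mathbb Ef$. By (1) and the Markov property,
$$\|Q_sf\|_{L^2}\le\lambda^{t-s}\|f\|_{L^2},$$
where $0^0=1$.

For $B=\{j_1\prec\dots\prec j_m\}$, define the Boolean cumulant
$$
\mathsf b(B)=\mathbb E\big[f_{j_1}Q_{i_{j_1}}\big(f_{j_2}Q_{i_{j_2}}(\cdots f_{j_m})\big)\big].
$$
It has three properties.

**(B1)** For each set of labels $D$, we have $\mathbb E\prod_{j\in D}f_j=\sum\prod_B\mathsf b(B)$, summed over partitions of $D$ into $\prec$-intervals. To see this, write the moment using iterated conditional expectations and expand each one as $Q+\mathbb E$.

**(B2)** Expanding each $Q$ writes $\mathsf b(B)$ as a signed sum of $2^{m-1}$ products of moments, indexed by the interval partitions of $B$.

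**(B3)** If $|f_j|\le R$ for all $j$ and $m\ge2$, then
$$|\mathsf b(B)|\le\lambda^{i_{j_m}-i_{j_1}}R^{m-2}\|f_{j_1}\|_{L^2}\|f_{j_m}\|_{L^2}.$$

For a permutation $\omega$ of a set of labels, keep only the arrows $j\to\omega(j)$ with $j\prec\omega(j)$. The resulting components are the *runs* of $\omega$. Let $r(\omega)$ be their number. The following formula is from [AHLV]; we include a proof.

**Lemma 9.** The classical joint cumulant satisfies
$$
\kappa(f_1,\dots,f_k)=\sum_{\omega\text{ a }k\text{-cycle}}(-1)^{r(\omega)-1}\prod_{B\text{ a run of }\omega}\mathsf b(B).
$$

*Proof.* The moment–cumulant relations determine $\kappa$. So it suffices to show, for each set of labels $D$, that
$$
\sum_{\omega\in\mathrm{Sym}(D)}(-1)^{r(\omega)-\#\text{cycles}(\omega)}\prod_{B\text{ a run of }\omega}\mathsf b(B)=\mathbb E\prod_{j\in D}f_j .
$$
Fix a partition $B_1,\dots,B_r$ of $D$, listed by increasing minima. Let $C_{st}=0$ if $\max B_s\prec\min B_t$, and $C_{st}=1$ otherwise.

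The permutations $\omega$ with these runs correspond to the permutations $\nu$ of $\{1,\dots,r\}$ with all $C_{s\nu(s)}=1$, through $\omega(\max B_s)=\min B_{\nu(s)}$. Since $\omega$ and $\nu$ have equally many cycles, the sign above is $\operatorname{sgn}\nu$. So the coefficient of the partition is $\det C$.

Row $s$ of $C$ consists of $\ell_s\ge s$ ones followed by zeros. The determinant vanishes unless the $\ell_s$ are distinct, which forces $\ell_s=s$ for all $s$. This happens exactly for interval partitions, and then $\det C=1$. Now use (B1). ∎

### 5.2 The cumulants of $S$

For a complex $k$-linear form $\Lambda$ on $d\times d$ matrices, define
$$
\kappa_k[\Lambda]=\sum_{e_1,\dots,e_k}\Lambda(E_{e_1},\dots,E_{e_k})\,\kappa(S_{e_1},\dots,S_{e_k}).
$$
Here each $e_j$ ranges over the $d^2$ matrix positions, and $E_e$ is the matrix unit. The value is unchanged if the arguments of $\Lambda$ are permuted. For matrices $Y=(Y_1,\dots,Y_k)$, let
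$$\Lambda_Y(A_1,\dots,A_k)=\tau(A_1Y_1\cdots A_kY_k).$$

**Lemma 10.** Let $k\ge2$, let $T$ be Hermitian, and let $Y_j=T^{m_j}$ for integers $m_j\ge0$ with sum $m$. Then
$$
|\kappa_k[\Lambda_Y]|\le K_k\,\tau|T|^m,\qquad K_k=(k-1)!\,44^kL^{k-1}R^{k-2}v .
$$

*Proof.* **Step 1.** We first prove $|\kappa_k[\Lambda]|\le K_k$ for
$$\Lambda(A_1,\dots,A_k)=\langle x,A_1U_1A_2\cdots U_{k-1}A_ky\rangle,$$
where $x,y$ are unit vectors and $\|U_j\|\le1$.

Expand the cumulant over the times $i_1,\dots,i_k$, and apply Lemma 9 to $f_j=(F_{i_j})_{e_j}$. Group the terms by the cycle $\omega$ and the differences $\delta_j=i_{\omega(j)}-i_j$. Within a group, the times vary only by a common translation, so the order $\prec$ and the runs are fixed. Let $\Sigma(\omega,\delta)$ be the sum of the group over all admissible translations and all $e_1,\dots,e_k$.

*First bound.* By (B2), the product over runs is a signed sum of at most $2^k$ products of moments. Each is indexed by a partition of the labels that does not depend on the translation. Use an independent copy of the chain for each block of that partition. After summing over the $e_j$, the term becomes $\mathbb E\Lambda(\tilde F_1,\dots,\tilde F_k)$, where $\tilde F_j$ has the law of $F_{i_j}$. Its modulus is at most
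$$R^{k-2}\big(\mathbb E|F_{i_1}x|^2\big)^{1/2}\big(\mathbb E|F_{i_k}y|^2\big)^{1/2}.$$
Since $\sum_i\mathbb E|F_ix|^2\le v$ for every unit vector $x$, Cauchy–Schwarz over translations gives
$$
|\Sigma(\omega,\delta)|\le2^kR^{k-2}v. \tag{14}
$$

*Second bound.* If some run is a singleton, the group vanishes, because $\mathbb EF_i=0$. Otherwise apply (B3) to each run. Since $\sum_j\delta_j=0$, the time spans of the runs add up to
$$u=\sum_j(\delta_j)_+=\tfrac12\sum_j|\delta_j| .$$
Keep the two $L^2$ norms from one fixed run, and bound the others by $R$. For each position $e$ we have $\sum_i\mathbb E|(F_i)_e|^2\le v$. Also $|\Lambda(E_{e_1},\dots,E_{e_k})|\le1$. Cauchy–Schwarz over translations, followed by summation over the $e_j$, gives
$$
|\Sigma(\omega,\delta)|\le d^{2k}\lambda^uR^{k-2}v. \tag{15}
$$

*Combination.* Let $\eta=1/(2\log(2d))<1$ and $\mu=\lambda^{\eta/2}$. Since $\min(1,s)\le s^\eta$ and $d^{2k\eta}\le e^k$, (14) and (15) give
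$$
|\Sigma(\omega,\delta)|\le(2e)^kR^{k-2}v\prod_j\mu^{|\delta_j|}.
$$
For $\lambda>0$ we have $\mu=e^{-1/(4(L-1))}$, so
$$\sum_{s\in\mathbb Z}\mu^{|s|}\le1+8(L-1)\le8L.$$
This also holds for $\lambda=0$. Sum over $\delta_1,\dots,\delta_{k-1}$, which determine $\delta_k$, and over the $(k-1)!$ cycles. As $16e<44$, the total is at most $K_k$.

**Step 2.** Suppose one $Y_j$ has $\tau|Y_j|=1$ and the others are unitary. By cyclicity of the trace and symmetry of $\kappa_k$, we may assume $j=k$. The singular value decomposition writes $Y_k$ as a convex combination of matrices $d\,yx^*$ with $x,y$ unit vectors. Step 1 then gives $|\kappa_k[\Lambda_Y]|\le K_k$. In particular, the lemma holds for $m=0$.

**Step 3.** Let $m>0$. By continuity we may assume $T$ is invertible. Put $\rho=|T|^m/\tau|T|^m$ and $Y_j(\zeta)=(\operatorname{sgn}T)^{m_j}\rho^{\zeta_j}$ for $\zeta\in\mathbb C^k$.

The function $\zeta\mapsto\kappa_k[\Lambda_{Y(\zeta)}]$ is entire, and it is bounded when $\operatorname{Re}\zeta$ is bounded. By the three lines theorem, the supremum of its modulus over $\operatorname{Im}\zeta$ is log-convex in $\operatorname{Re}\zeta$. By Step 2, this supremum is at most $K_k$ at the vertices of the standard simplex, and hence on the whole simplex. Take $\zeta_j=m_j/m$. ∎

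### 5.3 Interpolation

Take $\Gamma$ independent of $S$, and set $S_t=H+\sqrt t\,S+\sqrt{1-t}\,\Gamma$. For every polynomial $f$ on Hermitian matrices and $0<t<1$,
$$
\frac d{dt}\mathbb Ef(S_t)=\frac12\sum_{k\ge3}\frac{t^{k/2-1}}{(k-1)!}\,\mathbb E\,\kappa_k[D^kf(S_t)], \tag{16}
$$
where the derivative $D^kf$ is extended complex-multilinearly.

To verify (16), let $\ell$ be a real linear functional, and let $c_k$ be the $k$th cumulant of $\ell(S)$. For small $s$,
$$
\mathbb Ee^{s\ell(S_t)}=\exp\Big(s\ell(H)+\frac{c_2s^2}2+\sum_{k\ge3}\frac{t^{k/2}c_ks^k}{k!}\Big).
$$
Differentiating in $t$ and comparing coefficients of $s$ proves (16) for the powers of $\ell$. These powers span all polynomials.

Now take $f(T)=\tau T^{2p}$. Then $D^kf(T)$ is a sum of at most $(2p)^k$ forms of the type in Lemma 10, with permuted arguments and $m=2p-k$. Let $y(t)=\|S_t\|_{2p}$. By (16), Lemma 10 and Jensen's inequality,
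$$
\big|(y^{2p})'\big|\le\frac12\sum_{k=3}^{2p}(88p)^kL^{k-1}R^{k-2}v\,y^{2p-k}.
$$
Where $y\ge y_0:=176pLR$, successive terms decrease by a factor of at least two. The right side is then at most $(88p)^3L^2Rv\,y^{2p-3}$, and so
$$|(y^3)'|\le\tfrac32\,88^3p^2L^2Rv\le101^3p^2L^2Rv .$$
Thus $\max(y,y_0)^3$ is Lipschitz on $[0,1]$ with this constant. Since $|s-s'|^3\le|s^3-s'^3|$ for $s,s'\ge0$,
$$|y(1)-y(0)|\le y_0+101(p^2L^2Rv)^{1/3}.$$
This is (8). ∎

## 6. Sharpness

Call a chain on $\{\pm1\}^m$ a *cube chain* if its coordinates are independent stationary chains with uniform marginals and transition operator $\widehat P$. Its eigenvalues are powers of $\lambda$, and it satisfies (1).

**The factor $\alpha$ and the power of $d$.** Take the cube chain with $m=d$ and $F_i=\operatorname{diag}(X_i)$, so that $R=1$ and $v=n$. By the central limit theorem, $\lambda_{\max}(S)/\sqrt{\alpha n}$ converges in law to the maximum of $d$ independent standard Gaussians. Put $t=s\sqrt{\alpha n}$ and let $n\to\infty$.

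Taking $d=1$ and $s\to\infty$ shows that $\alpha$ cannot be decreased in (5) or (7). Taking $s^2=(2-\varepsilon)\log d$ and $d\to\infty$ shows that the prefactor $d$ cannot be replaced by $Cd^{1-\varepsilon}$.

**The term $Rt/\gamma$.** Let $\lambda>0$. Take the stationary chain on $\{0,1\}$ with transition operator $\widehat P$ and $\mathbb P(X_i=1)=\varepsilon$. Let $F_i=X_i-\varepsilon$ and $R=1$. Then $v\le\varepsilon n$ and
$$\mathbb P(S\ge(1-\varepsilon)n)\ge\varepsilon\lambda^{n-1}.$$
Letting $n\to\infty$ and then $\varepsilon\to0$ shows that the coefficient of $Rt$ in (5) must be at least $1/(2\log(1/\lambda))$. This is asymptotic to $1/(2\gamma)$ as $\lambda\to1$.

**Proposition 11.** For each $\lambda\in(0,1)$, inequality (8) is false if $L$ is replaced by any constant depending only on $\lambda$. This is so even for $p=2$ and stationary reversible chains.

*Proof.* Fix $n$. Let $(Z_i)$ be the cube chain on $\{\pm1\}^m$, and let $(\epsilon_i)$ be independent uniform signs, independent of $(Z_i)$. The chain $X_i=(Z_i,\epsilon_i)$ is stationary and reversible, and it satisfies (1).

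Call $z,z'$ *close* if $\langle z,z'\rangle\ge m\lambda^n$. Choose Hermitian unitaries $U_z$ that commute for close pairs and anticommute otherwise. To construct them, use one tensor factor $\mathbb C^2$ for each pair that is not close. On that factor the two members of the pair act as anticommuting Pauli matrices, and every other $U_z$ acts as the identity.

Let $F_i=\epsilon_iU_{Z_i}$, so that $R=1$ and $v=n$. The summands are uncorrelated, so $\Gamma=(n2^{-m})^{1/2}\sum_zg_zU_z$ with independent standard Gaussians $g_z$. Let $\chi(z,z')$ be $1$ for close pairs and $-1$ otherwise. For independent uniform $Z,Z'$,
$$
\mathbb E\tau S^4=2n^2-n+\sum_{i\ne j}\mathbb E\chi(Z_i,Z_j),\qquad\mathbb E\tau\Gamma^4=n^2\big(2+\mathbb E\chi(Z,Z')\big).
$$
As $m\to\infty$, we have $\langle Z_i,Z_j\rangle/m\to\lambda^{|i-j|}>\lambda^n$ and $\langle Z,Z'\rangle/m\to0$ in probability. Hence
$$\|S\|_4-\|\Gamma\|_4\longrightarrow(3n^2-2n)^{1/4}-\sqrt n .$$
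This has order $\sqrt n$ for large $n$. With $L$ constant, the right side of (8) would be $O(n^{1/3})$. ∎
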